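\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{\normalfont\scshape Theorem}[section]
\newtheorem{prop}[thm]{\normalfont\scshape Proposition}
\newtheorem{lem}[thm]{\normalfont\scshape Lemma}
\newtheorem{cor}[thm]{\normalfont\scshape Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{\normalfont\scshape Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sa}{\mathsf{a}}
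\newcommand{\sr}{\mathsf{r}}
\newcommand{\quot}{\mathrm{quot}}
\newcommand{\core}{\mathrm{core}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}

\title{Ext operators between wreath Macdonald polynomials with different cores}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Ext operator on wreath Macdonald polynomials for every pair of $r$-cores, every isotypic component of the Ext bundle and every $r\ge2$.
It is the integral of one vertex operator against an explicit rational kernel, with a variable for each box of a third core that measures the difference between the given two.
For the invariant component, we prove that a formula without integration exists only when the cores are equal.
As applications, we obtain colored $(q,t)$-Nekrasov--Okounkov formulas and a rationality theorem for sums of Nekrasov factors.
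\end{abstract}
\maketitle

\section{Introduction}

\subsection{Ext operators}
A two-dimensional torus acts on the Hilbert schemes of points in the plane, and its fixed points are indexed by partitions.
On a product of two such Hilbert schemes, Carlsson and Okounkov \cite{CO} studied the bundle with fiber $\chi(\mathcal O,\mathcal O)-\chi(\mathcal I,\mathcal J)$.
Its character at a pair of fixed points is
\begin{equation}\label{ExtChar}
E_{\lambda,\mu}=\sum_{\square\in\lambda}q^{-a_\mu(\square)}t^{l_\lambda(\square)+1}+\sum_{\square\in\mu}q^{a_\lambda(\square)+1}t^{-l_\mu(\square)}.
\end{equation}
The exterior algebra of this bundle defines an operator on equivariant $K$-theory, the \textit{Ext operator}.
Carlsson, Nekrasov and Okounkov \cite{CNO} showed that it becomes a vertex operator when fixed points are identified with modified Macdonald polynomials.
Geometry serves only as motivation here: all our arguments concern symmetric functions.

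\subsection{Wreath Macdonald polynomials}
Fix $r\ge2$ and pass to the fixed locus of $\ZZ/r\ZZ\subset SL_2(\CC)$.
The torus fixed points now correspond to Haiman's wreath Macdonald polynomials $H_\lambda$ \cite{Hai,BF}, and each $r$-core gives a basis $\{H_\lambda\}$ of the ring of symmetric functions in $r$ alphabets.
The Ext bundle splits into isotypic components, one for each $k\in\ZZ/r\ZZ$.
Their exterior algebras give the \textit{colored Nekrasov factors}
\[
N^{(k)}_{\lambda,\mu}(u)=\prod_{\substack{\square\in\lambda\\ h_{\mu,\lambda}(\square)\equiv k}}\left(1-uq^{-a_\mu(\square)}t^{l_\lambda(\square)+1}\right)
\prod_{\substack{\square\in\mu\\ h_{\lambda,\mu}(\square)\equiv -k}}\left(1-uq^{a_\lambda(\square)+1}t^{-l_\mu(\square)}\right),
\]
where congruences are modulo $r$.

Albion Ferlinc and Wen \cite[Theorem 1.1]{AW} realized these factors as matrix elements of a vertex operator $\sW(u)$ when $r\ge3$, $k=0$ and $\core(\lambda)=\core(\mu)$.
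They remark that for different cores their construction leaves behind two nabla operators that do not cancel.
Those operators are defined by their eigenvalues on the bases $\{H_\lambda\}$ themselves.

Our main result removes all three restrictions.
The $r$-cores are in bijection with a root lattice, $\alpha\mapsto m(\alpha)$, on which the cyclic shift $\sigma$ acts.
Given $k$, the \textit{difference} of two cores $\alpha,\beta$ is the core $\gamma$ with
\begin{equation}\label{Diff}
m(\gamma)=m(\alpha)-\sigma^km(\beta).
\end{equation}
Put $\hbar=qt$ and $M=(1-q)(1-t)$. Sections \ref{Partitions} and \ref{WMT} explain the remaining notation.

\begin{thm}\label{MainThm}
Let $r\ge2$ and $k\in\ZZ/r\ZZ$, and let $\alpha,\beta$ be any $r$-cores, with difference $\gamma$.
Let $w$ be an alphabet with one variable of color $i$ for each box of color $i$ in $\gamma$, put $I_w=1-Mw$, and give $u$ the color $-k$.
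Define
\begin{align}
\sV(w;u)&=\Omega_0[-\hbar uw]\;\PP\left[\frac{1-uI_w}{M}\right]u^D\,\TT\left[\overline{I}_w-\hbar u\right],\label{VDef}\\
\sW_\gamma(u)&=\oint K_\gamma(w)\,w^{m(\alpha)}\,\sV(w;u),\label{WDef}
\end{align}
where $K_\gamma$ is the product in Definition \ref{KDef}.
The integral is taken for $|q|,|t|>1$, with all variables on a circle of radius strictly between $|\hbar|^{-1}$ and $1$.
Then for all $\lambda$ and $\mu$ with $\core(\lambda)=\alpha$ and $\core(\mu)=\beta$,
\[
\left\langle H_\mu^\dagger,\sW_\gamma(u)H_\lambda\right\rangle'_{q,t}=\frac{\pi_\alpha}{\pi_\beta}\,f_\gamma(\lambda)\,N^{(k)}_{\lambda,\mu}(u).
\]
Here $\pi_\alpha$ and $f_\gamma(\lambda)$ are the signed monomials in $q,t$ given in \eqref{Framing}.
\end{thm}

The kernel depends only on $\gamma$, $q$ and $t$, and the same $|\gamma|$-fold integral works in all degrees.
For $\gamma=\varnothing$ there is nothing to integrate.
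If also $k=0$, then $\sW_\varnothing(u)=u^D\sW(u)$ and we recover \cite[Theorem 1.1]{AW}.
The first new kernel is
\[
K_{(1)}(w)=\frac{(1-\hbar)w}{(1-w)(1-\hbar^{-1}w^{-1})}.
\]

One would naturally hope for a formula with no integral.
We show that this is impossible, however the bases are normalized.
Call an operator a \textit{pure vertex operator} if it is an algebra endomorphism followed by multiplication by $c\exp(\sum_{i,n}a_{i,n}p_n[X^{(i)}])$, all over $\CC(q,t,u)$.
The endomorphism may involve arbitrary translations and matrix plethysms.

\begin{thm}\label{NoGo}
In the setting of Theorem \ref{MainThm}, suppose that $\gamma$ contains a box of color $k$.
Then there is no pure vertex operator $\sW$ such that
\[
\left\langle H_\mu^\dagger,\sW H_\lambda\right\rangle'_{q,t}=g(\lambda)g'(\mu)N^{(k)}_{\lambda,\mu}(u),\qquad g(\lambda),g'(\mu)\in\CC(q,t)^\times u^{\ZZ},
\]
for all $\lambda$ with core $\alpha$ and $\mu$ with core $\beta$.
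In particular, for $k=0$ such an operator exists if and only if $\alpha=\beta$.
\end{thm}

For $0<k<r$, the hypothesis excludes only the finitely many $\gamma$ that fit in a $k\times(r-k)$ rectangle.
We do not decide which of the nonempty ones admit a pure formula.

The closest earlier result for different cores that we know is due to Pedrini, Sala and Szabo \cite{PSS}.
They allow different first Chern classes, but work in cohomology and with sheaves on the minimal resolution, that is, with a different stability condition.

Our proof starts, as in \cite{AW}, from the wreath Tesler identity of Romero and Wen \cite{RW}.
For $r\ge3$, their results also give the case $\gamma=\varnothing$ with arbitrary $k$.
We then build $\gamma$ by commutators with operators that remove one box from $\lambda$.
Evaluating such commutators by residues is a technique used by Negu\c{t} \cite{Neg1,Neg2}.
The point here is that, for a suitable mode, the only surviving residue is the Ext operator for the next difference, and that this mode is a finite integral of vertex operators.

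\subsection{Nekrasov--Okounkov formulas}
The $(q,t)$-Nekrasov--Okounkov formula is due to Rains and Warnaar \cite{RaW} and to Carlsson and Rodriguez Villegas \cite{CRV}.
The second proof computes the trace of the Ext operator.
The same idea is used in \cite{AW} to prove the modular version conjectured by Walsh and Warnaar \cite{WW} for $r\ge3$.
For $k\ne0$, even a trace needs Theorem \ref{MainThm} with $\gamma\neq\varnothing$, because the difference of $\alpha$ with itself is usually nonempty.

\begin{thm}\label{NOThm}
Let $r\ge2$, let $e$ be the order of $k$ in $\ZZ/r\ZZ$, and let $\gamma$ be the difference of the $r$-core $\alpha$ with itself.
As power series in a variable $T$ of color $0$,
\begin{multline*}
\sum_{\core(\lambda)=\alpha}T^{|\quot(\lambda)|}f_\gamma(\lambda)\frac{N^{(k)}_{\lambda,\lambda}(u)}{N^{(0)}_{\lambda,\lambda}(1)}\\
=\prod_{n\ge1}\frac1{(1-(Tu)^{en})^{r/e}}\oint K_\gamma(w)\,w^{m(\alpha)}\,
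\Omega_0\left[\frac{T(1-uI_w)(\overline I_w-\hbar u)}{(1-Tu)M}-\hbar uw\right].
\end{multline*}
If $\sigma^km(\alpha)=m(\alpha)$, for example if $\alpha=\varnothing$, then $f_\gamma=1$ and the right-hand side is the infinite product
\[
\prod_{n\ge1}\frac1{(1-(Tu)^{en})^{r/e}}\;\Omega_0\left[\frac{T(1-u)(1-\hbar u)}{(1-Tu)M}\right].
\]
\end{thm}

The case $k=0$ is \cite[Theorem 1.2]{AW} after the substitution $(T,t)\mapsto(T/u,t^{-1})$.
A second application, Corollary \ref{Rational}, concerns sums along a chain of partitions: changing the cores multiplies such a sum by a rational function.

\subsection{Outline of the paper}
Section \ref{Partitions} collects the combinatorics of cores and characters.
Section \ref{WMT} treats wreath Macdonald polynomials, their eigenoperators and the nabla operator.
We need exact relations between different cores, also for $r=2$, so we derive these from the definition of $H_\lambda$.
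Section \ref{ExtOp} proves the Tesler identity and the Pieri rules that we use, and then the three theorems.

\section{Partitions}\label{Partitions}

\subsection{Basic notation}
Our conventions for partitions agree with those of \cite{AW}.
A partition $\lambda$ consists of the boxes $\square=(a,b)\in\ZZ_{\ge0}^2$ with $a<\lambda_{b+1}$.
We write ${}^t\lambda$ for its transpose and $\le$ for dominance order.
For any box, put
\[
a_\lambda(\square)=\lambda_{b+1}-a-1,\qquad l_\lambda(\square)={}^t\lambda_{a+1}-b-1,\qquad h_{\lambda,\mu}(\square)=a_\lambda(\square)+l_\mu(\square)+1.
\]
The box has \textit{character} $\chi_\square=q^at^b$ and \textit{color} $c(\square)=b-a\in\ZZ/r\ZZ$.
Let $A_i(\lambda)$ and $R_i(\lambda)$ be the sets of addable and removable boxes of color $i$, and let $v_i(\lambda)$ be the number of boxes of color $i$ in $\lambda$.
In a sum over boxes we abbreviate $\chi_\square$ to $\chi$.

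\subsection{Core-quotient decomposition}
The core of $\lambda$ is obtained by removing as many ribbons of length $r$ as possible.
To define $\quot(\lambda)=(\lambda^{(i)})_{i\in\ZZ/r\ZZ}$, list in increasing order those integers $b-1-\lambda_b$, $b\ge1$, that are congruent to $i$.
The $a$th one is $r(a-\lambda^{(i)}_a)$ plus a constant independent of $a$.
One has $({}^t\lambda)^{(-1-i)}={}^t(\lambda^{(i)})$.

Let $e_i$, $i\in\ZZ/r\ZZ$, be the standard basis of $\ZZ^r$, and let $\sigma e_i=e_{i+1}$.
The vectors $\theta_i=2e_i-e_{i-1}-e_{i+1}$ span a $\sigma$-stable lattice $Q$, and their only relation is $\sum_i\theta_i=0$.
Put
\[
m(\lambda)=-\sum_iv_i(\lambda)\theta_i,\qquad n(\lambda)=m(\lambda)+e_0,\qquad \mathsf C(v,v')=\sum_i(v_i-v_{i+1})(v_i'-v_{i+1}').
\]
We use the following standard facts \cite[\S2.7]{JK}, \cite{GKS}.
The vector $m(\lambda)$ depends only on $\core(\lambda)$, the map $m$ is a bijection from the $r$-cores to $Q$, and every core satisfies
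\begin{equation}\label{CoreEq}
v_0=\tfrac12\mathsf C(v,v).
\end{equation}

\begin{lem}\label{Peel}
A nonempty core $\gamma$ has a color $i$ with $n_i(\gamma)<0$.
Put $d=-1-n_i(\gamma)\ge0$, and let $\gamma^-$ be the core with $m(\gamma^-)=m(\gamma)+\theta_i$.
Then $v(\gamma^-)=v(\gamma)-e_i-(d,\dots,d)$.
\end{lem}

\begin{proof}
The entries of $n(\gamma)$ sum to $1$, so if none is negative then $m(\gamma)=e_j-e_0$ for some $j$.
Since $\sum_llm_l\equiv0$ on $Q$, this forces $j=0$ and $\gamma=\varnothing$.
Subtracting $e_i$ from $v(\gamma)$ raises $v_0-\frac12\mathsf C(v,v)$ by $-n_i(\gamma)-1=d$, and subtracting $(d,\dots,d)$ lowers it by $d$.
The claim follows from \eqref{CoreEq}.
\end{proof}

For each nonempty core we fix one such $i$, and with it $d$ and $\gamma^-$. Any choice will do.

\subsection{Characters}
\subsubsection{Colors and plethystic exponentials}
Every variable in this paper has a color.
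The colors of $q$, $t$ and $u$ are $-1$, $1$ and $-k$.
Let an $r$th root of unity $\zeta$ multiply each variable of color $i$ by $\zeta^i$.
A rational function then splits into isotypic components, $S=\sum_iS^{(i)}$.
A bar inverts all variables; thus $\overline M=M/\hbar$.
We identify a finite set $z=\{z_a\}$ of variables with the sum $\sum_az_a$.
For $m\in\ZZ^r$, we write $z^m$ for the monomial in which each variable of color $i$ has exponent $m_i$.

As usual, $p_n[S]$ raises each variable in $S$ to the $n$th power, and
\[
\Omega[S]=\exp\sum_{n>0}\frac{p_n[S]}n,\qquad \Omega_0[S]=\Omega\big[S^{(0)}\big].
\]
For a finite sum $S=\sum c_xx$ of monomials with integer coefficients, put $\rk S=\sum c_x$ and $\det S=\prod x^{c_x}$.
If $S$ has no constant term, then
\begin{equation}\label{Flip}
\Omega[S]=\prod(1-x)^{-c_x},\qquad \Omega[\overline S]=(-1)^{\rk S}\det S\cdot\Omega[S].
\end{equation}

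\subsubsection{Nekrasov factors}
Let $B_\lambda=\sum_{\square\in\lambda}\chi_\square$ and $I_\lambda=1-MB_\lambda$; the latter is $-D_\lambda$ in \cite{AW}.
Then
\begin{equation}\label{Corners}
I_\lambda^{(i)}=\sum_{\square\in A_i(\lambda)}\chi_\square-\hbar\sum_{\square\in R_i(\lambda)}\chi_\square,\qquad \rk I_\lambda^{(i)}=n_i(\lambda),
\end{equation}
and the boxes that occur lie on distinct diagonals.
By \cite[Lemma 6]{CO}, in the form recalled in \cite[\S2.4]{AW}, the character \eqref{ExtChar} satisfies
\begin{equation}\label{Nek}
E_{\lambda,\mu}=\hbar B_\lambda+\overline B_\mu-MB_\lambda\overline B_\mu=\frac{\hbar(1-I_\lambda\overline I_\mu)}M,
\qquad N^{(k)}_{\lambda,\mu}(u)=\Omega_0[-uE_{\lambda,\mu}].
\end{equation}
Consequently,
\begin{equation}\label{NekRatio}
\frac{N^{(k)}_{\lambda-\square,\mu}(u)}{N^{(k)}_{\lambda,\mu}(u)}=\Omega_0\big[\hbar u\chi_\square\overline I_\mu\big],\qquad
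\frac{N^{(k)}_{\lambda,\mu+\square}(u)}{N^{(k)}_{\lambda,\mu}(u)}=\Omega_0\big[-uI_\lambda/\chi_\square\big].
\end{equation}

\subsubsection{Framing factors}
For a core $\gamma$ with $v=v(\gamma)$, let $\epsilon_i(\gamma)=(-q)^{v_i-v_{i+1}}(-t)^{v_i-v_{i-1}}$.
Define
\begin{equation}\label{Framing}
\pi_\lambda=\prod_{\substack{\square\in\lambda\\ c(\square)=0}}(-\chi_\square),\qquad
f_\gamma(\lambda)=\prod_{\square\in\lambda}\epsilon_{c(\square)}(\gamma)\,\chi_\square^{m_{c(\square)}(\gamma)}.
\end{equation}
With $i$ and $\gamma^-$ as in Lemma \ref{Peel}, we have
\begin{equation}\label{FramingStep}
f_\gamma(\lambda)=f_{\gamma^-}(\lambda)\,(-\hbar)^{-m_i(\lambda)}\det I_\lambda^{(i)}.
\end{equation}
Indeed, after division by $f_{\gamma^-}(\lambda)$, both sides are products over boxes in which the colors $i$, $i+1$ and $i-1$ contribute $\hbar/\chi^2$, $-\chi/t$ and $-\chi/q$.
For $r=2$, the last two contributions are multiplied together.

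\section{Wreath Macdonald theory}\label{WMT}

\subsection{Multi-symmetric functions}
Let $\KK=\CC(q,t)$, and let $\Lambda$ be the polynomial ring over $\KK$ in the power sums $p_n[X^{(i)}]$, $n\ge1$, $i\in\ZZ/r\ZZ$.
Operators may take values in its completion by degree.
Put $\partial_i=\partial/\partial p_1[X^{(i)}]$.

\subsubsection{Vertex operators}
Let $\PP[A]$ be multiplication by $\Omega[\sum_iA^{(i)}X^{(i)}]$.
Define algebra homomorphisms by
\[
\TT[B]\,p_n[X^{(i)}]=p_n[X^{(i)}]+p_n[B^{(-i)}],\qquad u^Dp_n[X^{(i)}]=u^np_n[X^{(i-k)}].
\]
Note that $u^D$ rotates colors. For a variable $T$ of color $0$, $T^D$ is the usual grading operator.
We have
\begin{equation}\label{Wick}
\TT[B]\PP[A]=\Omega_0[AB]\,\PP[A]\TT[B],\qquad u^D\PP[A]=\PP[uA]u^D,\qquad \TT[B]u^D=u^D\TT[uB].
\end{equation}
In the notation of \cite{AW}, $\PP[-1/M]$ is $\Omega[X^{(0)}/((1-q\sigma^{-1})(t\sigma-1))]$ and $\TT[1]$ is $\TT[X^{(0)}]$.

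For a finite set $z$ of variables, put
\[
\sA(z)=\PP[-z]\,\TT[M\overline z],\qquad \sR(z)=\PP[z]\,\TT[-\overline M\,\overline z].
\]
When $z$ is a single variable of color $i$, we write $\sA_i(z)$ and $\sR_i(z)$.
These are the oscillator parts of the currents in Saito's vertex representation \cite{Sai}.

\subsection{Wreath Macdonald polynomials}
Fix a core $\alpha$.
Define bases $\{s_\mu^+\}$ and $\{s^-_\mu\}$ of $\Lambda$, indexed by the partitions with core $\alpha$, by
\begin{equation}\label{Cauchy}
\PP\left[\frac y{1-q}\right]1=\sum_\mu s_{\quot(\mu)}(y)\,s_\mu^+,\qquad
\PP\left[\frac y{1-t^{-1}}\right]1=\sum_\mu s_{\quot(\mu)}(y)\,s_\mu^-,
\end{equation}
where $s_{\quot(\mu)}(y)=\prod_is_{\mu^{(i)}}[y^{(i)}]$.
They are the multi-Schur functions in $X/(1-q\sigma^{-1})$ and $X/(1-t^{-1}\sigma^{-1})$, where $\sigma X^{(i)}=X^{(i+1)}$.

\begin{defn}[\cite{Hai}]
The wreath Macdonald polynomial $H_\lambda$ is the element of
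\[
\mathrm{span}\{s_\mu^+:\mu\ge\lambda\}\cap\mathrm{span}\{s_\mu^-:\mu\le\lambda\}
\]
for which $\TT[1]H_\lambda$ has constant term $1$.
\end{defn}

These polynomials exist for all $r$ \cite{BF}.
Those with core $\alpha$ form a basis of $\Lambda$, and $\deg H_\lambda=|\quot(\lambda)|$.
To treat all cores at once, let $\FF=\bigoplus_{m\in Q}\Lambda_m$, where each $\Lambda_m$ is a copy of $\Lambda$, and place $H_\lambda$ in $\Lambda_{m(\lambda)}$.
\textit{In a formula for an operator on $\FF$, the letter $m$ denotes the summand on which it acts, and $n=m+e_0$.}
The operator $u^D$ maps $\Lambda_m$ to $\Lambda_{\sigma^{-k}m}$.

\subsubsection{Pairing}
Let $\iota X^{(i)}=X^{(-i)}$, and let $\langle-,-\rangle$ be the Hall pairing.
As in \cite{AW}, put
\[
f^\dagger=f[-\iota X;q^{-1},t^{-1}],\qquad \langle f,g\rangle'_{q,t}=\big\langle f[\iota X],g[(1-q\sigma^{-1})(t\sigma-1)X]\big\rangle.
\]
We abbreviate $(f,g)=\langle f^\dagger,g\rangle'_{q,t}$, and let $\dagger$ invert auxiliary variables too.
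The Cauchy identity gives
\begin{equation}\label{Pairing}
(\PP[A]1,\PP[B]1)=\Omega_0[M\overline AB].
\end{equation}
It follows that
\begin{equation}\label{Adjoint}
(\PP[A]f,g)=(f,\TT[M\overline A]g),\quad (\TT[B]f,g)=(f,\PP[\overline B/M]g),\quad (\sA(z)f,g)=(f,\sR(z/\hbar)g).
\end{equation}
By \eqref{Cauchy} and \eqref{Pairing}, $(s_\lambda^-,s_\mu^+)=(s_\lambda^+,s_\mu^-)=0$ for $\lambda\ne\mu$.
Hence, for partitions with the same core, $(H_\mu,H_\lambda)\neq0$ requires both $\lambda\le\mu$ and $\mu\le\lambda$.
So each basis $\{H_\lambda\}$ is orthogonal for this nondegenerate form.

\subsection{Eigenoperators}
The symbol $\oint$ denotes the average over a torus on which all integration variables have the same modulus.
It is applied to each matrix element.
For $z=\{z_i\}_{i\in\ZZ/r\ZZ}$ with $z_i$ of color $i$, put
\[
\kappa(x)=\frac{1-\hbar}{(1-qx)(1-t/x)}=\frac1{1-qx}+\frac{t/x}{1-t/x},\qquad
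\kappa_\circ(z)=\frac1{1-\hbar}\prod_i\kappa(z_{i+1}/z_i).
\]
Integrals containing $\kappa$ are taken for $|q|,|t|<1$, and those containing $\overline\kappa$ for $|q|,|t|>1$.
Define operators on each $\Lambda_m$ by
\[
\Delta_j=\oint\kappa_\circ(z)\,z_jz^{-n}\sA(z),\qquad \Delta_j^*=\oint\overline\kappa_\circ(z)\,z_j^{-1}z^{n}\,\sR(z).
\]
They preserve degree. Their matrix elements are finite combinations of geometric series, so they lie in $\KK$.

For $r\ge3$, eigenoperators of this kind were obtained from the quantum toroidal algebra in \cite{Wen,OSW,RW}.
We pass to finitely many variables by residues, as in \cite{OSW}, and then check triangularity directly.

\begin{prop}\label{Eigen}
For all $r\ge2$, we have $\Delta_jH_\lambda=(I_\lambda/M)^{(j)}H_\lambda$ and $\Delta_j^*H_\lambda=\overline{(I_\lambda/M)^{(j)}}\,H_\lambda$.
\end{prop}

\begin{proof}
By \eqref{Adjoint}, $(\Delta_jf,g)=(f,\Delta_j^*g)$, so the second formula follows from the first.
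We will show that
\begin{equation}\label{Triangular}
\Delta_js_\lambda^+\in(I_\lambda/M)^{(j)}s_\lambda^++\mathrm{span}\{s_\mu^+:\mu>\lambda\}.
\end{equation}
This is enough.
The substitution $q\leftrightarrow t$, $X^{(i)}\mapsto X^{(-i)}$ sends $s_\mu^-$ to a multiple of $s^+_{{}^t\mu}$, and $\Delta_j$ to the operator $\Delta_{-j}$ for the transposed core.
So \eqref{Triangular} also holds with $s^-$ and $<$.
The numbers $I_\lambda/M$ are distinct.
Hence the two spans defining $H_\lambda$ meet in a line, on which $\Delta_j$ has the stated eigenvalue.

\textit{Step 1: finitely many variables.}
Choose $N\ge|\lambda|$ with $N\equiv j$.
Take variables $y_1,\dots,y_N$, where $y_b$ has color $b-1-\lambda_b$, and let $Y_i$ be the set of indices of color $i$.
The identity
\begin{equation}\label{Rows}
I_\lambda=t^N+(1-t)\sum_{b=1}^Nq^{\lambda_b}t^{b-1}
\end{equation}
gives $|Y_i|-|Y_{i-1}|=n_i(\lambda)-\delta_{i,j}$.
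With $\Pi(y)=\PP[y/(1-q)]1$, formula \eqref{Wick} therefore yields
\[
\Delta_j\Pi(y)=\oint\kappa_\circ(z)\prod_i\prod_{b\in Y_i}\frac{z_{i+1}-ty_b}{z_i-y_b}\;\Pi\big(y-(1-q)z\big).
\]

\textit{Step 2: residues.}
Take $q,t,y_b$ small and generic, and integrate over the unit torus.
Each coefficient of the integrand is a polynomial times $\prod_iz_i\,dz_i/F_i$, where
\[
F_i=(z_i-qz_{i+1})(z_i-tz_{i-1})\prod_{b\in Y_i}(z_i-y_b).
\]
Since $F_i$ is a small perturbation of a power of $z_i$, the integral is the sum of the local residues at the finitely many common zeros $\zeta$ of the $F_i$ \cite[Chapter 5, \S1]{GH}.
Let $S=\{i:\zeta_i=0\}$.

If $S=\ZZ/r\ZZ$, then by homogeneity the residue is $t^N\oint\kappa_\circ=t^N(1/M)^{(0)}$.

Suppose that $S$ is nonempty and proper.
For $i\in S$, the factors of $F_i$ that vanish at $\zeta$ are homogeneous in the variables indexed by $S$, and there are at most $2|S|-2$ of them altogether.
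For $i\notin S$, the vanishing factors do not involve these variables.
Scaling the variables indexed by $S$ by $\varepsilon\to0$ shows that the residue is $O(\varepsilon^2)$, hence zero.

If $S=\varnothing$, the zero is simple, and each coordinate is linked to some $y_b$ by a chain of relations $\zeta_i=q\zeta_{i+1}$ or by a chain of relations $\zeta_i=t\zeta_{i-1}$.
A chain of the second kind ends with $\zeta_{l+1}=ty_b$ for some $b\in Y_l$, and then the numerator vanishes.
The remaining zeros are indexed by a nonempty set $C$ of colors and indices $a_l\in Y_l$ for $l\in C$.
They satisfy $\zeta_l=y_{a_l}$ for $l\in C$ and $\zeta_i=q\zeta_{i+1}$ for $i\notin C$.
At such a zero, $y'=y-(1-q)\zeta$ is obtained from $y$ by replacing each $y_{a_l}$ by $q\zeta_{l+1}$.

Let $0\le\rho_i<r$ be congruent to $N-1-i$.
Put
\[
G(y)=\prod_i\Big(\prod_{b\in Y_i}y_b^{\rho_i/r}\prod_{\substack{a,b\in Y_i\\a<b}}(y_a-y_b)\Big),\qquad x_l=\frac{\zeta_l}{q\zeta_{l+1}}.
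\]
Evaluating the simple residues and multiplying by $G(y)/G(y')$, we obtain
\begin{gather}
\Delta_j(G\Pi)(y)=t^N(1/M)^{(0)}(G\Pi)(y)+\sum_{C,a}c_{C,a}(y)\,(G\Pi)(y'),\label{DiffOp}\\
c_{C,a}(y)=\frac1{1-\hbar}\prod_{l\in C}\frac{(1-\hbar)x_l^{\rho_l/r}}{q(x_l-1)}\;\prod_i\prod_{b\in Y_i\setminus\{a_l:\,l\in C\}}\frac{\zeta_{i+1}-ty_b}{q\zeta_{i+1}-y_b}.\nonumber
\end{gather}

\textit{Step 3: leading terms.}
Write $G\Pi=\sum_\mu g_\mu(y)s_\mu^+$.
By the bialternant formula, the exponent vectors in $g_\mu$ are permutations of $((\mu_b+N-b)/r)_{b}$.
The monomial $\prod_by_b^{(\lambda_b+N-b)/r}$ has coefficient $\delta_{\lambda,\mu}$ in $g_\mu$, so its coefficient in \eqref{DiffOp} is $\Delta_js_\lambda^+$.

Expand in the region $y_1\gg\dots\gg y_N$.
Since $0\le\rho_l<r$, each $c_{C,a}$ is a power series in the ratios $(y_{b+1}/y_b)^{1/r}$.
Hence only $s_\mu^+$ with $\mu\ge\lambda$ occur in $\Delta_js_\lambda^+$.
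If $|C|\ge2$, then some $x_l$ is large, so $c_{C,a}$ has no constant term and does not contribute to $\mu=\lambda$.
If $C=\{l\}$ and $a_l=a$, then $x_l=q^{-r}$ and $y_a$ is replaced by $q^ry_a$.
The contribution to the diagonal entry is
\[
\frac{q^{r-1-\rho_l}}{1-q^r}\cdot t^{a-1}q^{a-N}\cdot q^{\lambda_a+N-a}=\left(\frac{q^{\lambda_a}t^{a-1}}{1-q}\right)^{(j)}.
\]
Summing over $a$ and using \eqref{Rows} proves \eqref{Triangular}.
\end{proof}

\subsection{Nabla operator}
Write $\Delta=\Delta_0$ and $\Delta^*=\Delta_0^*$, and define $\nabla$ on $\FF$ by $\nabla H_\lambda=\pi_\lambda H_\lambda$.
Unlike the operator in \cite{AW,RW}, ours counts the boxes of the core.
It preserves $(-,-)$.
The operators $\Delta$ and $\Delta^*$ have the same eigenspaces in $\FF$, indexed by $B_\lambda^{(0)}$, and $\nabla$ is a scalar on each.
So an operator on $\FF$ that commutes with $\Delta$ or $\Delta^*$ commutes with all three.
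This applies to $u^D$, by the cyclic symmetry of the formula for $\Delta$.

\subsubsection{Commutators}
Define
\[
\sa_i=\oint z^{1-m_i}\sA_i(z):\Lambda_m\to\Lambda_{m-\theta_i},\qquad
\sr_i=\oint z^{1+m_i}\sR_i(z):\Lambda_m\to\Lambda_{m+\theta_i}.
\]
An \textit{arc} is a proper nonempty subset $C=[a,b]=\{a,a+1,\dots,b\}$ of $\ZZ/r\ZZ$.
With $z=\{z_l\}_{l\in C}$ and $\kappa_C=\prod_{l\in C\setminus\{b\}}\kappa(z_{l+1}/z_l)$, put
\[
\sA_C=\oint\kappa_C\,z_az_bz^{-m}\sA(z),\qquad \sR_C=\oint\overline\kappa_C\,z_az_bz^m\sR(z).
\]
These change $m$ by $-\sum_{l\in C}\theta_l$ and $\sum_{l\in C}\theta_l$, respectively.
Let $\mathrm{ad}_i(Y)=q^{-1}\sr_iY+Y\sr_i$.

\begin{lem}\label{Comm}
The following identities hold on $\FF$.
\begin{enumerate}[\rm(a)]
\item $[\sr_i,\Delta]=0$.
\item $[\sR_{[i,i]},\Delta]=-\sA_{[i+1,i-1]}$.
\item $\mathrm{ad}_i(\sA_{[i,b]})=\sA_{[i+1,b]}$ for an arc $[i,b]$ with $b\ne i$.
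\item $\sr_i\sA_{[i,i]}-\hbar\sA_{[i,i]}\sr_i=(1+\hbar)\partial_i-q\partial_{i+1}-t\partial_{i-1}$.
\item $\mathrm{ad}_i(\sR_{[a,i-1]})=\sR_{[a,i]}$ for an arc $[a,i]$ with $a\ne i$.
\end{enumerate}
\end{lem}

\begin{proof}
In (a)--(d), let $z$ be the set of variables of the $\sA$-integral, and let $x$ have color $i$.
By \eqref{Wick}, $\sR_i(x)\sA(z)$ and $\sA(z)\sR_i(x)$ are $\PP[x-z]\TT[M\overline z-\overline M/x]$ multiplied by $\phi$ and $\xi\phi$, respectively, where
\[
\phi=\frac{(1-z_{i-1}/(qx))(1-z_{i+1}/(tx))}{(1-z_i/x)(1-z_i/(\hbar x))},\qquad
\xi=\frac{z_i^2}{\hbar x^2}\cdot\frac{-qx}{z_{i-1}}\cdot\frac{-tx}{z_{i+1}}.
\]
The first product is expanded for large $x$ and the second for small $x$.
Here and below, a factor containing an absent variable $z_{i\pm1}$ is omitted.

We have $\xi^{-1}=z^{-\theta_i}$ in (a) and (b), $\xi^{-1}=-qxz^{-\theta_i}$ in (c), and $\xi^{-1}=\hbar x^2z^{-\theta_i}$ in (d).
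These monomials account exactly for the changes of $m$.
Thus each left-hand side is the integral of $\sR_i(x)\sA(z)-\xi^{-1}\sA(z)\sR_i(x)$ against a monomial and the factors $\kappa$.
The total degree $e$ of that monomial in $x$ and $z_i$ is $2$ in (b), and $1$ otherwise.
The integral over $x$ is the sum of the residues at $x=z_i/\hbar$ and $x=z_i$.

Multiply these residues by the factors $\kappa$ that involve $z_i$.
The first becomes $z_i^e$ times a power series in $z_i$, so its integral vanishes.
The second becomes
\[
\frac{z_i^e}{1-\hbar^{-1}}\cdot\frac{(\hbar-1)z_{i-1}}{qz_i(1-tz_{i-1}/z_i)}\cdot\frac{(\hbar-1)z_{i+1}}{tz_i(1-qz_{i+1}/z_i)}\;\sA(z-z_i)\,\TT\left[\frac{(1-\hbar^{-1})M}{z_i}\right],
\]
expanded in $z_i^{-1}$.
Its constant term in $z_i$ is zero in (a), is the leading term in (b) and (c), and comes from the linear term of $\TT$ in (d).
This gives the stated right-hand sides.

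For (e), put $x=z_i/z_{i-1}$.
By \eqref{Wick}, the two terms of $\mathrm{ad}_i(\sR_{[a,i-1]})$ are obtained from $\sR_{[a,i]}$ by replacing $\overline\kappa(x)$ by $(qx)^{-1}/(1-(qx)^{-1})$ and by $1/(1-x/t)$.
These add up to $\overline\kappa(x)$.
\end{proof}

\begin{prop}\label{Nabla}
We have $\nabla\sa_i=\sa_i\nabla$ and $\nabla[\Delta,\partial_i]=-\partial_i\nabla$.
\end{prop}

\begin{proof}
The involution $(q,t)\mapsto(t^{-1},q^{-1})$, $p_n[X^{(i)}]\mapsto-p_n[X^{(i)}]$, $m\mapsto-m$ of $\FF$ exchanges $\sa_i$ with $\sr_i$, $\sA_C$ with $\sR_C$, and $\Delta$ with $\Delta^*$.
By Lemma \ref{Comm}(a), both $\sr_i$ and $\sa_i$ therefore commute with $\Delta$, $\Delta^*$ and $\nabla$.

Starting from (b) and applying (c) and (e) repeatedly, we get $[\Delta,\sR_C]=\sA_{C'}$ for every arc $C$ with complement $C'$.
The involution gives $[\Delta^*,\sA_C]=\sR_{C'}$.
Hence $Y=\sA_{[i,i]}$ satisfies $[\Delta,[\Delta^*,Y]]=Y$.
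By (d), so does $(1+\hbar)\partial_i-q\partial_{i+1}-t\partial_{i-1}$.
Since $M$ is invertible, so does each $\partial_i$.

Suppose that $H_\mu$ occurs in $\partial_iH_\lambda$, and put $x=B_\lambda^{(0)}-B_\mu^{(0)}$.
Commutation with $\Delta$ multiplies this matrix element by $x$, and commutation with $\Delta^*$ multiplies it by $\overline x$.
So $x\overline x=1$.
As $x$ is a Laurent polynomial of rank $1$, it is a monomial with coefficient $1$.
Thus $\pi_\lambda=-x\pi_\mu$, which is the second identity.
\end{proof}

\section{Ext operator}\label{ExtOp}

\subsection{Tesler identity}
Put
\[
J_\lambda=H_\lambda/\pi_{\core(\lambda)},\qquad \mathbb E_\lambda=\PP[I_\lambda/M]1,\qquad \tau=\PP[-1/M]\,\TT[1].
\]
We place $\mathbb E_\lambda$ in the completion of $\Lambda_{m(\lambda)}$, and let $\tau$ preserve $m$.
By \eqref{Wick}, $\tau\sA(z)=\prod_a(-z_a)\,\sA(z)\tau$, where the product is over the variables of color $0$.
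Also, $[\sA(z),\partial_i]=z^{(i)}\sA(z)$.
Therefore
\begin{equation}\label{TauComm}
\tau\Delta_i=-[\Delta,\partial_i]\tau,\qquad \tau\mathsf f_i=\sa_i\tau,\quad\text{where }\ \mathsf f_i=\oint z^{1-m_i}(-z)^{-\delta_{i,0}}\sA_i(z):\Lambda_m\to\Lambda_{m-\theta_i}.
\end{equation}
The first identity in the next theorem is due to Garsia, Haiman and Tesler \cite{GHT} for $r=1$, and to Romero and Wen \cite[Theorem 1.1]{RW} for $r\ge3$.

\begin{thm}\label{Tesler}
For $r\ge2$, we have $\nabla\tau J_\lambda=\mathbb E_\lambda$.
Moreover,
\begin{equation}\label{AddPieri}
\mathsf f_iJ_\mu=\sum_{\square\in A_i(\mu)}\chi^{1-m_i(\mu)}\,\Omega_0[I_\mu/\chi-1]\,J_{\mu+\square}.
\end{equation}
\end{thm}

\begin{proof}
The series $G_\lambda=\nabla\tau J_\lambda$ has constant term $1$.
By \eqref{TauComm} and Propositions \ref{Eigen} and \ref{Nabla},
\begin{equation}\label{GEigen}
\partial_iG_\lambda=(I_\lambda/M)^{(i)}G_\lambda,\qquad \sa_iG_\lambda=\nabla\tau\,\mathsf f_iJ_\lambda.
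\end{equation}

First take $\lambda=\varnothing$, and write $\sA_i(z)=\sum_d\sA_{i,d}z^d$.
Since $\mathsf f_iJ_\varnothing=\delta_{i,0}J_{(1)}$, we have $\sA_{i,-1}G_\varnothing=\delta_{i,0}G_{(1)}$.
Using $[\sA_{i,d},\partial_i]=\sA_{i,d-1}$ and \eqref{GEigen}, we get $\sA_{i,d}G_\varnothing=\delta_{i,0}G_{(1)}$ for all $d<0$.
So $(z-\delta_{i,0})\sA_i(z)G_\varnothing$ contains no negative powers of $z$.
Multiplying by $\PP[z]$ shows the same for $(z-\delta_{i,0})\TT[M/z]G_\varnothing$.
By \eqref{GEigen}, the coefficient of $z^{-1}$ in $\TT[M/z]G_\varnothing$ is $\delta_{i,0}G_\varnothing$.
Hence $\TT[M/z]G_\varnothing=\Omega_0[1/z]G_\varnothing$ for $z$ of every color.
It follows that $\PP[-1/M]G_\varnothing$ is killed by all derivatives in the power sums, so $G_\varnothing=\mathbb E_\varnothing$.

Now assume that $G_\mu=\mathbb E_\mu$.
Then
\[
\sa_i\mathbb E_\mu=\oint z^{1-m_i(\mu)}\,\Omega_0[I_\mu/z]\,\PP[I_\mu/M-z]1,
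\]
taken over a large circle.
By \eqref{Corners}, the integrand vanishes at $z=0$ and has simple poles at the characters of $A_i(\mu)$.
So $\sa_i\mathbb E_\mu$ is the right-hand side of \eqref{AddPieri} with $\mathbb E$ in place of $J$, and all its coefficients are nonzero.
By \eqref{GEigen}, it is also a finite combination of the $G_\lambda$.
Both $G_\lambda$ and $\mathbb E_\lambda$ are joint eigenvectors of the $\partial_l$, with the same eigenvalues, and these eigenvalues determine $\lambda$.
Comparing components and then constant terms gives $G_{\mu+\square}=\mathbb E_{\mu+\square}$ and \eqref{AddPieri}.
The theorem follows by induction.
\end{proof}

\subsection{Vertex operator}
We can now treat $\gamma=\varnothing$ by the argument of \cite{CNO,AW}.
In this case
\[
\sW_\varnothing(u)=\PP[(1-u)/M]\,u^D\,\TT[1-\hbar u].
\]

\begin{prop}\label{Base}
If $m(\lambda)=\sigma^km(\mu)$, then $(J_\mu,\sW_\varnothing(u)J_\lambda)=N^{(k)}_{\lambda,\mu}(u)$.
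In particular, $(J_\lambda,J_\lambda)=N^{(0)}_{\lambda,\lambda}(1)$.
\end{prop}

\begin{proof}
We compute the power series $(\tau J_\mu,u^D\tau J_\lambda)$ in two ways.
Since $\nabla$ preserves the form and commutes with $u^D$, it equals
$(\mathbb E_\mu,u^D\mathbb E_\lambda)=\Omega_0[\hbar uI_\lambda\overline I_\mu/M]$.
By \eqref{Adjoint} and \eqref{Wick}, it also equals
\[
(J_\mu,\PP[1/M]\TT[-\hbar]u^D\tau J_\lambda)=\Omega_0[\hbar u/M]\,(J_\mu,\sW_\varnothing(u)J_\lambda).
\]
Now use \eqref{Nek}.
For $k=0$ and $u=1$, the operator is the identity plus terms that lower degree.
This gives the norm formula, which is that of \cite{OS}.
\end{proof}

\subsection{Pieri rules}
For $d\ge0$, define operators $\sS_{i,d}:\Lambda_m\to\Lambda_{m+\theta_i}$ by
\[
\sS_{i,0}=(-1)^{\delta_{i,0}}\oint z^{1+n_i}\sR_i(z),\qquad \sS_{i,d+1}=[\Delta_i^*,\sS_{i,d}].
\]
They play the part of the box-removing correspondences of \cite{VV}.
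We need both their integral form and their matrix elements.

By \eqref{Wick}, for $|q|,|t|>1$ we have
\begin{equation}\label{SInt}
\sS_{i,d}=(-1)^{\delta_{i,0}}\oint L_{i,d}(z)\,z^n\,\sR(z).
\end{equation}
Here $z$ has $d+1$ variables of color $i$ and $d$ of every other color, and
\begin{equation}\label{LDef}
L_{i,0}(z)=z,\qquad
L_{i,d+1}(z,x)=L_{i,d}(z)\,\frac{\overline\kappa_\circ(x)}{x_i}\Big(x^{\theta_i}\Omega_0[-\overline M\,\overline xz]-\Omega_0[-\overline Mx\overline z]\Big),
\end{equation}
where $x$ has one variable of each color.
The function $L_{i,d}(z)z^n$ is homogeneous of degree $1+n_i$.
Rotating the colors takes $L_{i,d}$ to $L_{i+1,d}$.

\begin{prop}\label{Pieri}
We have
\begin{align}
\sS_{i,d}J_\lambda&=\sum_{\square\in R_i(\lambda)}\chi^{m_i(\lambda)+1-d}\,\Omega_0\big[-I_\lambda/(\hbar\chi)-1\big]\,J_{\lambda-\square},\label{Right}\\
(J_\mu,\sS_{i,d}\,g)&=\hbar^{1-n_i(\mu)}\sum_{\square\in A_i(\mu)}\chi^{m_i(\mu)-1-d}\,\Omega_0\big[\chi\overline I_\mu-1\big]\,(J_{\mu+\square},g)\label{Left}
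\end{align}
for every $g$ in the completion of $\Lambda_{m(\mu)-\theta_i}$.
\end{prop}

\begin{proof}
Removing a box of color $i$ raises the eigenvalue of $\Delta_i^*$ by $\chi^{-1}$, so it suffices to take $d=0$.
By \eqref{Adjoint}, $(\mathsf f_iJ_\mu,g)=\hbar^{n_i(\mu)-1}(J_\mu,\sS_{i,0}\,g)$.
Hence \eqref{Left} follows from \eqref{AddPieri}.

For \eqref{Right}, let $\lambda=\mu+\square$ and $S=I_\mu^{(i)}/\chi-1=I_\lambda^{(i)}/\chi+\hbar$.
This character has rank $n_i(\mu)-1$ and contains no power of $\hbar$.
By \eqref{Nek}, $E_{\lambda,\lambda}-E_{\mu,\mu}=I_\lambda/\chi+\hbar\chi\overline I_\mu$.
So $(J_\lambda,J_\lambda)/(J_\mu,J_\mu)=\Omega[-S-\hbar\overline S]$.
By \eqref{Left} and \eqref{Flip}, the coefficient of $J_\mu$ in $\sS_{i,0}J_\lambda$ is
\[
\hbar^{-\rk S}\chi^{m_i(\mu)-1}\,\Omega[\overline S-S-\hbar\overline S]=\chi^{m_i(\lambda)+1}\,\Omega[-S/\hbar].\qedhere
\]
\end{proof}

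\subsection{Different cores}
\subsubsection{The kernel}
\begin{defn}\label{KDef}
Put $K_\varnothing=1$.
For a nonempty core $\gamma$, let $i,d,\gamma^-$ be as in Lemma \ref{Peel}.
By that lemma, the variables attached to $\gamma$ split into the variables $w$ of $K_{\gamma^-}$ and the variables $z$ of the function $L_{i,d}$ in \eqref{LDef}.
Define
\begin{multline*}
K_\gamma(w,z)=\hbar^{\delta_{i,0}}K_{\gamma^-}(w)\,L_{i,d}(z)\\
\times\Big((-1)^{d+\delta_{i,0}}z^{-m(\gamma^-)}\,\Omega_0\big[I_w\overline z/\hbar\big]-\epsilon_i(\gamma^-)\,z^{e_0}w^{\theta_i}\,\Omega_0\big[\overline I_wz\big]\Big).
\end{multline*}
\end{defn}

The denominators of $K_\gamma$ that involve integration variables $x,x'$ have the forms $1-x$, $1-(\hbar x)^{-1}$, $1-x/(qx')$ and $1-x/(tx')$.
The corresponding geometric series converge on the torus of Theorem \ref{MainThm}, which justifies the uses of \eqref{Wick} below.
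We regard \eqref{WDef}, with $m$ in place of $m(\alpha)$, as an operator on $\FF$ from $\Lambda_m$ to the completion of $\Lambda_{\sigma^{-k}(m-m(\gamma))}$.
Its integrand is a normally ordered product of $\sW_\varnothing(u)$ with currents.
Similar products, with the variables fixed at the characters of a partition, occur in the intertwiners of \cite{AKMMSZ}.

\begin{lem}\label{Recursion}
Let $\gamma\ne\varnothing$ be the difference of $\alpha$ and $\beta$.
Put $j=i-k$ and $p=m_j(\beta)-1-d$.
Then on $\Lambda_{m(\alpha)}$,
\[
\sW_\gamma(u)=(-\hbar)^{\delta_{i,0}}\Big(u^{-p}\hbar^{d+\delta_{j,0}}\,\sS_{j,d}\sW_{\gamma^-}(u)-\epsilon_i(\gamma^-)\,\sW_{\gamma^-}(u)\sS_{i,d}\Big).
\]
\end{lem}

\begin{proof}
The set $z$ has $d+\delta_{j,0}$ variables of color $k$.
So \eqref{Wick} gives
\begin{align*}
\sV(w;u)\sR(z)&=\Omega_0\big[\overline I_wz\big]\,\sV(w+z;u),\\
\sR(uz)\sV(w;u)&=(-\hbar u)^{-d-\delta_{j,0}}z^{-e_k}\,\Omega_0\big[I_w\overline z/\hbar\big]\,\sV(w+z;u).
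\end{align*}
In $\sW_{\gamma^-}(u)\sS_{i,d}$, the left factor acts on $\Lambda_{m(\alpha)+\theta_i}$.
By \eqref{SInt}, this product gives the second term of Definition \ref{KDef}.

In $\sS_{j,d}\sW_{\gamma^-}(u)$, the left factor acts on the summand with $n=m(\beta)-\theta_j+e_0$.
Thus $\sigma^kn=m(\alpha)-m(\gamma^-)+e_k$.
Using $uz$ as integration variables in \eqref{SInt}, we find that there
\[
\sS_{j,d}=(-1)^{\delta_{j,0}}u^{m_j(\beta)-1+\delta_{j,0}}\oint L_{i,d}(z)\,z^{m(\alpha)-m(\gamma^-)+e_k}\,\sR(uz).
\]
This gives the first term.
\end{proof}

\subsubsection{Matrix elements}
\begin{proof}[Proof of Theorem \ref{MainThm}]
Since $\overline\pi_\beta=\pi_\beta^{-1}$, the assertion is equivalent to
\[
(J_\mu,\sW_\gamma(u)J_\lambda)=f_\gamma(\lambda)N^{(k)}_{\lambda,\mu}(u).
\]
We prove this for all pairs of cores by induction on $|\gamma|$, starting from Proposition \ref{Base}.
Keep the notation of Lemma \ref{Recursion} and take $q,t,u$ generic.
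Put $\Xi=f_{\gamma^-}(\lambda)N^{(k)}_{\lambda,\mu}(u)$ and, for a variable $z$ of color $i$,
\[
F(z)=z^p\,\Omega_0\left[\hbar uz\overline I_\mu-\frac{I_\lambda}{\hbar z}\right].
\]
By \eqref{Corners}, the poles of $F$ in $\CC^\times$ are simple.
They lie at $\chi_\square$ for $\square\in R_i(\lambda)$ and at $\chi_\square/(\hbar u)$ for $\square\in A_j(\mu)$.
For these boxes, the pairs $(\lambda-\square,\mu)$ and $(\lambda,\mu+\square)$ have cores with difference $\gamma^-$, so the inductive hypothesis applies to them.

We have $m_i(\alpha)+1-d-m_i(\gamma^-)=p$.
Hence \eqref{Right}, \eqref{NekRatio} and \eqref{Framing} give
\[
\epsilon_i(\gamma^-)\,(J_\mu,\sW_{\gamma^-}(u)\sS_{i,d}J_\lambda)=\Xi\sum_{\square\in R_i(\lambda)}\Res_{z=\chi}F(z)\frac{dz}z.
\]
We also have $d+\delta_{j,0}+1-n_j(\mu)=-p$.
Hence \eqref{Left} and \eqref{NekRatio} give
\begin{align*}
u^{-p}\hbar^{d+\delta_{j,0}}(J_\mu,\sS_{j,d}\sW_{\gamma^-}(u)J_\lambda)
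&=\Xi\sum_{\square\in A_j(\mu)}\left(\frac\chi{\hbar u}\right)^p\Omega_0\big[\chi\overline I_\mu-1-uI_\lambda/\chi\big]\\
&=-\Xi\sum_{\square\in A_j(\mu)}\Res_{z=\chi/(\hbar u)}F(z)\frac{dz}z.
\end{align*}

At infinity, $F$ has degree $p-n_j(\mu)=-1-d-\delta_{j,0}<0$, so $F\,dz/z$ has no residue there.
The choice $d=-1-n_i(\gamma)$ makes $p=n_i(\lambda)$.
So $F$ is regular at the origin, with $F(0)=(-\hbar)^{-n_i(\lambda)}\det I_\lambda^{(i)}$.
By Lemma \ref{Recursion}, the residue theorem and \eqref{FramingStep},
\[
(J_\mu,\sW_\gamma(u)J_\lambda)=(-\hbar)^{\delta_{i,0}}\,\Xi\,F(0)=f_\gamma(\lambda)N^{(k)}_{\lambda,\mu}(u).\qedhere
\]
\end{proof}

\subsubsection{Necessity of the integral}
\begin{lem}\label{Degree}
The polynomial $N^{(k)}_{\alpha,\beta}(u)$ has degree $v_k(\gamma)$.
\end{lem}

\begin{proof}
Put $v=v(\alpha)$ and $v'=\sigma^kv(\beta)$.
By \eqref{Nek}, the degree is $v_k+v_0'-\mathsf C(v,v')$.
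By \eqref{Diff}, $v(\gamma)$ differs from $v-v'$ by a constant vector.
So \eqref{CoreEq} gives
\[
v_k(\gamma)=\tfrac12\mathsf C(v-v',v-v')+(v_k-v_k')-(v_0-v_0').
\]
The two expressions agree, because $\frac12\mathsf C(v,v)=v_0$ and $\frac12\mathsf C(v',v')=v_k'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{NoGo}]
Suppose that $\sW$ exists.
Since it is pure, the map $\varphi(f)=(1,\sW f)/(1,\sW1)$ is a ring homomorphism.
As $H_\alpha=H_\beta=1$, we have
\[
\varphi(H_\lambda)=\frac{g(\lambda)N^{(k)}_{\lambda,\beta}(u)}{g(\alpha)N^{(k)}_{\alpha,\beta}(u)}.
\]
The image of $\varphi$ is thus a subring of $\KK(u)$ contained in $N^{(k)}_{\alpha,\beta}(u)^{-1}\KK[u^{\pm1}]$.
An element with a pole at a nonzero value of $u$ would have powers with poles of unbounded order.
So the image lies in $\KK[u^{\pm1}]$, and $N^{(k)}_{\alpha,\beta}$ divides $N^{(k)}_{\lambda,\beta}$ for every $\lambda$ with core $\alpha$.
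The map $f\mapsto(f,\sW1)/(1,\sW1)$ is also a ring homomorphism.
The same argument shows that $N^{(k)}_{\alpha,\beta}$ divides $N^{(k)}_{\alpha,\mu}$ for every $\mu$ with core $\beta$.

By Lemma \ref{Degree}, $N^{(k)}_{\alpha,\beta}$ has a factor $1-uq^at^b$.
So $q^at^b$ occurs in every $E_{\lambda,\beta}$ and every $E_{\alpha,\mu}$.
Obtain $\lambda$ from $\alpha$ by adding $rL$ boxes to each of the first $L$ rows, with $L$ large.
All monomials of $I_\lambda\overline I_\beta$ then have degree greater than $a+b$.
Expanding \eqref{Nek} in positive powers of $q,t$, we see that $q^at^b$ occurs in $\hbar/M$.
Hence $a,b\ge1$.
Now construct $\mu$ from $\beta$ in the same way, and expand $E_{\alpha,\mu}=(1-I_\alpha\overline I_\mu)/\overline M$ in negative powers.
This gives $a,b\le0$, a contradiction.

For $k=0$, the core $\gamma$ has a box of color $0$ exactly when $\alpha\ne\beta$.
When $\alpha=\beta$, the operator $\sW_\varnothing(u)$ is pure.
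\end{proof}

\begin{rem}
The number of integrations is minimal in the following sense.
We have $(1,\sV(w;u)1)=\Omega_0[-\hbar uw]$, whose degree in $u$ is the number of variables of color $k$.
By Lemma \ref{Degree}, any formula of the shape \eqref{WDef} with a kernel independent of $u$ needs at least $v_k(\gamma)$ variables of color $k$.
A kernel that works for all $k$, as $K_\gamma$ does, therefore needs at least $|\gamma|$ variables.
\end{rem}

\subsection{Nekrasov--Okounkov formulas}
\subsubsection{Graded trace}
\begin{proof}[Proof of Theorem \ref{NOThm}]
By Theorem \ref{MainThm} and Proposition \ref{Base}, the left-hand side is the trace of $T^D\sW_\gamma(u)$ on $\Lambda_{m(\alpha)}$.
By \eqref{Wick} and cyclicity of the trace,
\[
\Tr\big(T^D\PP[A]u^D\TT[B]\big)=\Omega_0[TAB]\,\Tr\big(T^D\PP[TuA]u^D\TT[B]\big).
\]
Iterating, we find that this trace equals $\Omega_0[TAB/(1-Tu)]\Tr(T^Du^D)$.
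For each $n$, the operator $T^Du^D$ multiplies the generators $p_n[X^{(i)}]$ by $(Tu)^n$ and permutes them in $r/e$ cycles of length $e$.
So $\Tr(T^Du^D)=\prod_{n\ge1}(1-(Tu)^{en})^{-r/e}$.
Apply this to \eqref{VDef} and integrate each coefficient of $T$.
\end{proof}

\subsubsection{Chains of partitions}
Finally, take $k=0$.
Given cores $\alpha_0,\dots,\alpha_L$, let $\gamma_s$ be the difference of $\alpha_{s-1}$ and $\alpha_s$.
Consider
\[
Z=\sum_{\lambda_1,\dots,\lambda_{L-1}}\ \prod_{s=1}^Lf_{\gamma_s}(\lambda_{s-1})N^{(0)}_{\lambda_{s-1},\lambda_s}(u_s)\prod_{s=1}^{L-1}\frac{T_s^{|\quot(\lambda_s)|}}{N^{(0)}_{\lambda_s,\lambda_s}(1)}.
\]
Here each $\lambda_s$ is a partition with core $\alpha_s$, and the ends are fixed at $\lambda_0=\alpha_0$ and $\lambda_L=\alpha_L$.

\begin{cor}\label{Rational}
Put $x_{ab}=T_a\cdots T_{b-1}\,u_{a+1}\cdots u_{b-1}$.
For any choice of cores, $Z$ is the product of
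\[
\Omega_0\Bigg[\sum_{1\le a<b\le L}\frac{x_{ab}(1-u_a)(1-\hbar u_b)}M\Bigg]
\]
and a rational function of $q$, $t$, the $u_s$ and the $T_s$.
That function is $1$ when all the cores are equal.
\end{cor}

\begin{proof}
By Theorem \ref{MainThm},
\[
Z=\frac{\pi_{\alpha_L}}{\pi_{\alpha_0}}\big(1,\sW_{\gamma_L}(u_L)T_{L-1}^D\cdots T_1^D\sW_{\gamma_1}(u_1)1\big).
\]
Let $w_s$ be the alphabet of the $s$th operator.
Normal ordering produces a factor $\Omega_0[x_{ab}(1-u_aI_{w_a})(\overline I_{w_b}-\hbar u_b)/M]$ for each $a<b$.
Its argument differs from the corresponding term in the statement by a Laurent polynomial.

The quotient of $Z$ by the stated product is therefore a torus integral of a rational function.
The denominator is a product of factors $1-cx^{\pm1}$ and $1-cx/x'$, where $x,x'$ are integration variables and $c$ is a monomial in the parameters.
Take the $T_s$ small, and perturb the parameters and the radii so that they are generic.
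Integrating one variable by residues preserves this class of integrands, up to coefficients that are rational in the parameters.
After finitely many steps we obtain a rational function.
\end{proof}

\begin{thebibliography}{AKMMSZ}

\bibitem[AW]{AW} S.~Albion Ferlinc and J.~J.~Wen, \textit{Ext operators for wreath Macdonald polynomials}, arXiv:2508.10772.

\bibitem[AKMMSZ]{AKMMSZ} H.~Awata, H.~Kanno, A.~Mironov, A.~Morozov, K.~Suetake and Y.~Zenkevich, \textit{$(q,t)$-KZ equations for quantum toroidal algebra and Nekrasov partition functions on ALE spaces}, arXiv:1712.08016.

\bibitem[BF]{BF} R.~Bezrukavnikov and M.~Finkelberg, \textit{Wreath Macdonald polynomials and the categorical McKay correspondence}, with an appendix by V.~Vologodsky, Camb. J. Math. \textbf{2} (2014); arXiv:1208.3696.

\bibitem[CNO]{CNO} E.~Carlsson, N.~Nekrasov and A.~Okounkov, \textit{Five dimensional gauge theories and vertex operators}, Mosc. Math. J. \textbf{14} (2014); arXiv:1308.2465.

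\bibitem[CO]{CO} E.~Carlsson and A.~Okounkov, \textit{Exts and vertex operators}, Duke Math. J. \textbf{161} (2012); arXiv:0801.2565.

\bibitem[CRV]{CRV} E.~Carlsson and F.~Rodriguez Villegas, \textit{Vertex operators and character varieties}, Adv. Math. \textbf{330} (2018).

\bibitem[GHT]{GHT} A.~M.~Garsia, M.~Haiman and G.~Tesler, \textit{Explicit plethystic formulas for Macdonald $q,t$-Kostka coefficients}, S\'em. Lothar. Combin. \textbf{42} (1999).

\bibitem[GKS]{GKS} F.~Garvan, D.~Kim and D.~Stanton, \textit{Cranks and $t$-cores}, Invent. Math. \textbf{101} (1990).

\bibitem[GH]{GH} P.~Griffiths and J.~Harris, \textit{Principles of algebraic geometry}, Wiley, 1978.

\bibitem[Hai]{Hai} M.~Haiman, \textit{Combinatorics, symmetric functions, and Hilbert schemes}, Current Developments in Mathematics 2002, Int. Press, 2003.

\bibitem[JK]{JK} G.~James and A.~Kerber, \textit{The representation theory of the symmetric group}, Addison--Wesley, 1981.

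\bibitem[Neg1]{Neg1} A.~Negu\c{t}, \textit{Affine Laumon spaces and integrable systems}, arXiv:1112.1756.

\bibitem[Neg2]{Neg2} A.~Negu\c{t}, \textit{Exts and the AGT relations}, arXiv:1510.05482.

\bibitem[OS]{OS} D.~Orr and M.~Shimozono, \textit{Wreath Macdonald polynomials, a survey}, arXiv:2308.12166.

\bibitem[OSW]{OSW} D.~Orr, M.~Shimozono and J.~J.~Wen, \textit{Wreath Macdonald operators}, arXiv:2211.03851.

\bibitem[PSS]{PSS} M.~Pedrini, F.~Sala and R.~J.~Szabo, \textit{AGT relations for abelian quiver gauge theories on ALE spaces}, arXiv:1405.6992.

\bibitem[RaW]{RaW} E.~M.~Rains and S.~O.~Warnaar, \textit{A Nekrasov--Okounkov formula for Macdonald polynomials}, J. Algebraic Combin. \textbf{48} (2018).

\bibitem[RW]{RW} M.~Romero and J.~J.~Wen, \textit{Tesler identities for wreath Macdonald polynomials}, arXiv:2505.01732.

\bibitem[Sai]{Sai} Y.~Saito, \textit{Quantum toroidal algebras and their vertex representations}, Publ. Res. Inst. Math. Sci. \textbf{34} (1998).

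\bibitem[VV]{VV} M.~Varagnolo and E.~Vasserot, \textit{On the $K$-theory of the cyclic quiver variety}, Int. Math. Res. Not. (1999).

\bibitem[WW]{WW} A.~Walsh and S.~O.~Warnaar, \textit{Modular Nekrasov--Okounkov formulas}, arXiv:1902.03386.

\bibitem[Wen]{Wen} J.~J.~Wen, \textit{Wreath Macdonald polynomials as eigenstates}, arXiv:1904.05015.

\end{thebibliography}

\end{document}
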